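\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Multi-Linked Half-Wormholes\\ and the Range of Sector Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian and Yang conjectured that every power $z^n$ of the partition function of the zero-dimensional SYK model is approximated by wormholes and multi-linked half-wormholes. We prove this for every fixed even $q\ge4$ and find its exact range. For Gaussian couplings the relative mean-square error vanishes if and only if $n\ll N^{q/2-1}$. At the critical scale we obtain the error, the moments and the distribution of sectors in closed form. The condensed sectors broaden into bands with Bessel-function weights. For fixed $n$ we also prove the approximation for any distribution of couplings with zero mean and finite moments. The leading error depends on that distribution only through its fourth cumulant.
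\end{abstract}

\section{Introduction}

Wormholes between several boundaries are natural when gravity is dual to an ensemble, as JT gravity is dual to a matrix integral \cite{SSS}. For a single member of the ensemble they are puzzling, because a product of partition functions must factorize \cite{MaMa}. Saad, Shenker, Stanford and Yao \cite{SSSY} resolved the puzzle for two boundaries in the zero-dimensional SYK (0-SYK) model, where $z^2$ is close to a wormhole plus a pair of linked half-wormholes. The second term was computed explicitly and related to imaginary couplings in \cite{Muk1,Muk2}. It was connected to baby universes in \cite{SSY} and studied in other ensembles in \cite{PTY}. Tian and Yang \cite{TY} then decomposed observables into orthogonal sectors, and explained half-wormholes as a condensation of weight on a few of them. They gave a large $N$ argument for $z^3$, conjectured the same pattern for all $z^n$, and asked when condensation happens and whether it provides an order parameter.

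The closest later work we know is by Legramandi and Talwar \cite{LT}. Addressing a question left open in \cite{SSSY}, they wrote $\av{z^{2n}}$ as a finite sum and identified its two leading terms at fixed $n$:
\begin{equation}\label{LT}
\frac{\av{z^{2n}}}{\av{z^2}^n}=(2n-1)!!\,\big[1+n(n-1)\epsilon+\dots\big],\qquad
\epsilon\equiv\frac{(N/q)^2}{\binom Nq}\simeq\frac{q!}{q^2N^{q-2}} .
\end{equation}
They observed that the correction becomes important at $n\sim N^{q/2-1}$. The omitted terms are not bounded there, so \eqref{LT} does not determine what happens when $n$ grows. It also does not determine the sectors.

In this work we bound all the terms, uniformly up to that scale. Let $\Err_n$ be the relative mean-square error of the half-wormhole approximation to $z^n$, and put $x=n^2\epsilon$. For Gaussian couplings we prove that $\Err_n\to0$ if and only if $x\to0$. When $x$ has a finite positive limit we find
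\begin{align}
\frac{\av{z^{2n}}}{(2n-1)!!\,\av{z^2}^n}&\to e^{x},\label{i1}\\
\Err_n&\to1-2e^{-9x/16}+e^{-7x/8},\label{i2}\\
\text{condensate fraction}&\to e^{-x/4}I_0(x/4).\label{i3}
\end{align}
For fixed $n\ge2$ and general centered couplings with standardized fourth cumulant $\kappa_4$ we prove
\begin{equation}\label{i4}
\Err_n=\Big(1+\frac{\kappa_4}{4}\Big)\frac{n^2(n-1)^2}{(2n-1)(2n-3)}\,\epsilon+o(\epsilon).
\end{equation}
The main tool is Hadamard's inequality, applied to the Pfaffian of the collective field $\Sigma$ and sharpened by row operations. No saddle point approximation is used.

\section{Gaussian distribution}\label{gauss}

\subsection{0-SYK model and its sectors}

Throughout, $q\ge4$ is a fixed even integer and $N=pq\to\infty$. The index $A$ runs over the $D=\binom Nq$ subsets of $q$ sites, so $\epsilon=p^2/D$. In this section the $J_A$ are independent standard Gaussians. With $\int d^N\psi\,\psi_1\cdots\psi_N=1$ we define
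\begin{equation}
z=M_p^{-1/2}\int d^N\psi\;e^{\sum_AJ_A\psi_A}
=M_p^{-1/2}\sum_{\{A_1,\dots,A_p\}}\operatorname{sgn}(A)\,J_{A_1}\cdots J_{A_p},\qquad
M_j=\frac{(qj)!}{j!\,(q!)^j}.
\end{equation}
The sum is over the $M_p$ partitions of the sites into sets of size $q$. This is the model of \cite{SSSY}, normalized so that $\av{z^2}=1$.

Let $\Delta=\sum_A\partial_A^2$, where $\partial_A=\partial/\partial J_A$. The normal ordering $[f]=e^{-\Delta/2}f$ replaces each $J_A^k$ by the Hermite polynomial $\theta_A^{(k)}$. The sector decomposition of \cite{TY}, which is the Wiener chaos decomposition, reads
\begin{equation}\label{sectors}
z^n=\sum_\ell\Theta_\ell,\qquad \Theta_{np-2r}=\frac{[\Delta^rz^n]}{2^r\,r!},\qquad
R_n(\ell)\equiv\frac{\av{\Theta_\ell^2}}{\av{z^{2n}}}.
\end{equation}
The sectors are orthogonal, so $R_n$ is a probability distribution for the level $\ell$. The top sector $[z^n]$ is the $n$-linked half-wormhole.

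The half-wormhole approximation joins $h$ pairs of boundaries by wormholes, each of value $\av{z^2}=1$, and links the remaining boundaries:
\begin{equation}\label{Hn}
H_n=\sum_{0\le h\le n/2}\frac{n!}{2^h\,h!\,(n-2h)!}\,[z^{n-2h}],\qquad
\Err_n=\frac{\av{(z^n-H_n)^2}}{\av{z^{2n}}}.
\end{equation}
Here $H_2=1+[z^2]$ is the formula of \cite{SSSY}, and $H_3=3z+[z^3]$ is that of \cite{TY}.

\subsection{Replica graphs}\label{graphs}

Consider $v$ copies of $z$, with $v$ even. Each copy is linear in every $J_A$, so Wick lines always join different copies. We record a contraction by the numbers $m_{ab}$ of lines between copies $a$ and $b$. They satisfy $\sum_bm_{ab}=p$. We regard $m$ as a graph whose edges are the pairs $e=ab$ with multiplicity $m_e>0$.

Let $w(m)$ be the sum of all contractions with graph $m$, so that $\av{z^v}=\sum_mw(m)$. This weight factorizes over connected components. It vanishes if a component has an odd number of vertices, because each site occurs once in each copy.

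The average over couplings produces $\exp(\sum_{a<b}\sum_A\psi_A^a\psi_A^b)$. We have $\sum_A\psi_A^a\psi_A^b=(-1)^{q/2}G_{ab}^q/q!$ with $G_{ab}=\sum_i\psi_i^a\psi_i^b$. The integral of $\exp(\sum_{a<b}\Sigma_{ab}G_{ab})$, taken site by site, is $\Pf(\Sigma)^N$. Reordering the measure by sites gives the sign $(-1)^{vN/4}$, which cancels the signs of the $vp/2$ lines. Therefore
\begin{equation}\label{w}
w(m)=M_p^{-v/2}\prod_eM_{m_e}\;\Big(\text{coefficient of }\prod_e\Sigma_e^{qm_e}\text{ in }\Pf(\Sigma)^N\Big).
\end{equation}
This is a form of the collective field representation of \cite{SSSY,LT}.

Two examples will be needed. A \emph{wormhole} is an edge of multiplicity $p$, and it has weight $1$. Next take a cycle of length $2k\ge4$ whose multiplicities alternate between $p-1$ and $1$. Only two terms of the Pfaffian contribute, and the coefficient in \eqref{w} is $\binom Nq$. Since $M_{p-1}/M_p=p/D$,
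\begin{equation}\label{cycle}
w=D\,(p/D)^k=\epsilon^{k/2}D^{1-k/2}.
\end{equation}
We call the cycle with $k=2$ a \emph{square}. It has weight $\epsilon$, and it is the term responsible for the correction in \eqref{LT}.

\begin{lemma}\label{had}
Let $\gamma=q/2-1$ and $\phi(j)=\sqrt q\,(j/p)^{\gamma j}$. Every graph obeys
\begin{equation}
|w(m)|\le\hat w(m)\equiv\prod_e\phi(m_e).
\end{equation}
\end{lemma}

\begin{proof}
Apply Cauchy's estimate on the torus $|\Sigma_{ab}|=\sqrt{m_{ab}/p}$. Every row of $\Sigma$ has unit norm, so Hadamard's inequality gives $|\Pf\Sigma|^2=|\det\Sigma|\le1$. The coefficient in \eqref{w} is thus at most $\prod_e(m_e/p)^{-qm_e/2}$ in modulus. Stirling's formula gives
\begin{equation}\label{stirling}
M_j=\sqrt q\,\vartheta_j\,c^j\,(j/p)^{(q-1)j},\qquad c=\frac{q^q}{q!}\Big(\frac pe\Big)^{q-1},\qquad e^{-1/12}<\vartheta_j<1 .
\end{equation}
In particular $M_p\ge c^p$. The powers of $c$ cancel because $\sum_em_e=vp/2$.
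\end{proof}

The signs in the Pfaffian are essential, even for fixed $v$. Suppose that they were dropped, and let $p$ be a multiple of $(v-1)!!$. Using every pairing equally often, the single graph $m_{ab}=p/(v-1)$ would have weight at least $e^{Nf_v-O(\log N)}$, where
\[
f_v=\log(v-1)!!-\frac{q-1}{2q}\,v\log(v-1)=\frac v2\Big(\frac{\log v}{q}-1\Big)+O(1).
\]
This is positive for large $v$, so the wormholes would not dominate.

Call an edge \emph{heavy} if $m_e>p/2$ and \emph{light} otherwise. Heavy edges are disjoint. For $2\le j\le p/2$ we have $(j/p)^{\gamma j}\le p^{-2\gamma}j^{2\gamma}2^{-\gamma(j-2)}$. Hence
\begin{equation}\label{eta}
\eta\equiv\sum_{1\le j\le p/2}\phi(j)\asymp p^{-\gamma}\asymp\sqrt\epsilon,\qquad
\sum_{2\le j\le p/2}\phi(j)=O(\eta^2).
\end{equation}
So each light edge costs a factor $\sqrt\epsilon$. This is the true cost for a square, but it overestimates the longer cycles \eqref{cycle}. To reach all finite values of $x$ we need the following sharper statement, proved in Appendix \ref{app}.

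\begin{lemma}\label{conn}
Let $K_v$ be the sum of $|w(m)|$ over connected graphs on $v$ labelled vertices, squares excluded. For every $\Lambda>0$ there is a sequence $\delta_N\to0$ such that
\begin{equation}
K_v\le v!\,(\delta_N\sqrt\epsilon)^{v/2}\qquad\text{for all even }v\ge4\text{ with }v^2\epsilon\le4\Lambda .
\end{equation}
\end{lemma}

\subsection{Moments and a gas of squares}\label{gas}

Fix $\Lambda$ and assume $x=n^2\epsilon\le\Lambda$. The symbol $o(x)$ denotes $x$ times a quantity that vanishes as $N\to\infty$, uniformly in this range of $n$.

Consider graphs on $2n$ vertices, and suppose that the components other than wormholes occupy $2k$ vertices. The number of ways to list these vertices and to pair the rest is
\[
\frac{(2n)!}{(2n-2k)!}\,(2n-2k-1)!!\le(2n-1)!!\,(2n)^k .
\]
There are six squares on four labelled vertices. Summing over the number and sizes of the components, the total $|w|$ of graphs containing anything besides wormholes and squares is at most $(2n-1)!!\,e^{y_0}(e^{y_1}-1)$, where
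\begin{equation}
y_0=\frac{(2n)^2\,6\epsilon}{4!}=x,\qquad
y_1=\sum_{k=2}^n\frac{(2n)^kK_{2k}}{(2k)!}\le\sum_{k\ge2}(2\delta_N\sqrt x)^k=o(x).
\end{equation}

Each remaining graph comes from a pairing $\pi$ of the $2n$ vertices, in which some disjoint pairs of wormholes are turned into squares. Two wormholes can be turned into a square in two ways, so there are $n(n-1)$ possible squares.

Now choose $\pi$ uniformly, and let each possible square occur an independent Poisson number of times with mean $\epsilon$. A given set of $j$ disjoint squares then has probability $e^{-n(n-1)\epsilon}\epsilon^j$, which is proportional to its weight. The probability that two squares share a wormhole is at most $4n^3\epsilon^2=o(x)$. Writing $\E$ for the expectation in this gas, we have shown that
\begin{equation}\label{master}
\sum_mw(m)F(m)=(2n-1)!!\;e^{n(n-1)\epsilon}\,\big(\E F+o(x)\big)
\end{equation}
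uniformly over all functions with $|F|\le1$. On overlapping configurations $F$ may be given any values with $|F|\le1$.

Taking $F=1$ shows that the correction in \eqref{LT} exponentiates:
\begin{equation}\label{mom}
\av{z^{2n}}=(2n-1)!!\;e^{n(n-1)\epsilon}\,\big(1+o(x)\big).
\end{equation}
This proves \eqref{i1}.

\subsection{Half-wormholes in $z^n$}\label{hw}

Split the $2n$ copies into a left and a right side of $n$ copies each. Normal ordering a group of copies deletes the lines inside that group. Replacing $z^n$ by $H_n$ on one side therefore keeps exactly those graphs in which every edge inside that side is a wormhole. Call a side \emph{broken} if it contains some other edge. By inclusion and exclusion,
\begin{equation}\label{broken}
\av{(z^n-H_n)^2}=\sum_{m:\ \text{both sides broken}}w(m).
\end{equation}
Similarly, by \eqref{sectors}, $\av{\Theta_\ell^2}$ is the sum of $w(m)$ over graphs with exactly $\ell$ lines between the two sides.

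Suppose that $\pi$ has $L$ crossing wormholes, and hence $h=(n-L)/2$ wormholes inside each side. The distribution of $L$ is
\begin{equation}\label{PL}
P_n(L)=\frac{L!}{(2n-1)!!}\Big(\frac{n!}{2^h\,h!\,L!}\Big)^2 .
\end{equation}
A given pair belongs to $\pi$ with probability $1/(2n-1)$. Two given disjoint pairs both do so with probability $1/((2n-1)(2n-3))$. Thus, for $n\ge2$,
\begin{equation}\label{beta}
\E L=\frac{n^2}{2n-1},\qquad
\E\,L(L-1)=4\,\E h^2=\beta_n\equiv\frac{n^2(n-1)^2}{(2n-1)(2n-3)} .
\end{equation}
In particular $L/n\to1/2$ in probability as $n\to\infty$.

Without squares the level is $pL$. The $n(n-1)$ possible squares act as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
wormholes joined & number & sides broken & change of level\\ \hline
left and right & $2h^2$ & both & $+2$\\
two crossing, new edges inside & $L(L-1)/2$ & both & $-2$\\
two crossing, new edges crossing & $L(L-1)/2$ & none & $0$\\
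left and left, or left and crossing & $h(h-1)+2hL$ & left & $0$\\
right and right, or right and crossing & $h(h-1)+2hL$ & right & $0$
\end{tabular}
\end{center}
Put $b=2h^2+L(L-1)/2$ and $s=h(h-1)+2hL$. Then \eqref{master} and \eqref{broken} give
\begin{equation}\label{err}
\Err_n=\sum_LP_n(L)\Big[1-e^{-b\epsilon}+e^{-b\epsilon}\big(1-e^{-s\epsilon}\big)^2\Big]+o(x).
\end{equation}

By \eqref{beta} we have $\E b=\beta_n$. So whenever $n\ge2$ and $x\to0$,
\begin{equation}\label{small}
\Err_n=\beta_n\,\epsilon\,(1+o(1)).
\end{equation}
This proves the conjecture of \cite{TY}, with the exact leading error. The first two cases are
\[
\av{(z^2-1-[z^2])^2}\simeq4\epsilon,\qquad \av{(z^3-3z-[z^3])^2}\simeq36\epsilon .
\]
If instead $x$ has a finite positive limit, then $n\to\infty$, and $b\epsilon\to x/4$ and $s\epsilon\to5x/16$ in probability. Equation \eqref{err} becomes \eqref{i2}. The form \eqref{err} shows that this limit is strictly positive.

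\subsection{Sector condensation}

The last column of the table gives the whole distribution of sectors. Up to an error $o(x)$ in total variation, $R_n$ is the law of
\begin{equation}\label{law}
\ell=pL+2(X_+-X_-).
\end{equation}
Here $L$ has the distribution \eqref{PL}. Given $L$, the variables $X_+$ and $X_-$ are independent and Poisson, with means $2h^2\epsilon$ and $L(L-1)\epsilon/2$.

As $x\to0$ the weight condenses on the levels $pL$, with weights $P_n(L)$. For $n=3$ these are the values $9/15$ and $6/15$ found in \cite{TY}. At finite positive $x$ both Poisson means tend to $x/8$, and
\begin{equation}\label{bessel}
\operatorname{Prob}(X_+-X_-=j)\to e^{-x/4}I_j(x/4),
\end{equation}
where $I_j$ is the modified Bessel function. Each condensed level becomes a band of finite width, and the bands are a distance $2p$ apart.

A natural order parameter is the \emph{condensate fraction} $\sum_{\ell\in p\mathbb Z}R_n(\ell)$. Its limit is the $j=0$ term of \eqref{bessel}, which is \eqref{i3}. The condensate is thus depleted through a smooth crossover.

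\subsection{Above the critical scale}

It remains to treat $x\to\infty$, with no upper restriction on $n$. Lemma \ref{conn} is not available there, so we use two exact properties of $z$.

First, expand $z=\sum_{A\ni1}J_A\,\partial_Az$. The cofactors do not involve the couplings that contain site $1$. Conditionally on the other couplings, $z$ is therefore Gaussian with variance $V=\sum_{A\ni1}(\partial_Az)^2$, and $\av{z^{2n}}/(2n-1)!!=\av{V^n}$. Since $\av V=1$, this ratio is nondecreasing in $n$. By \eqref{mom} it diverges whenever $x\to\infty$.

Second, $z^n$ is homogeneous of degree $d=np$. Write
\[
z^n=\sum_{0\le i\le d/2}|J|^{2i}\,Y_i(J),
\]
where $Y_i$ is harmonic and homogeneous of degree $d-2i$. Different $i$ stay orthogonal after multiplication by radial functions, so $R_n$ is a mixture over $i$.

Put $\alpha=D/2+d-2i-1$ and $u=|J|^2/2$, and let $\mathcal L_j^{(\alpha)}$ be the Laguerre polynomials. The function $\mathcal L_j^{(\alpha)}(u)Y_i$ lies at level $d-2i+2j$, and its squared norm is proportional to $\Gamma(j+\alpha+1)/j!$. We use the expansion
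\[
u^i=i!\sum_{j=0}^i(-1)^j\binom{i+\alpha}{i-j}\mathcal L_j^{(\alpha)}(u).
\]
It shows that, given $i$, the level is $d-2r$ with $0\le r\le i$, and that the probabilities $W_r$ obey
\begin{equation}\label{ratio}
\frac{W_{r+1}}{W_r}=\frac{(i-r)(i+\alpha-r)}{(r+1)^2}.
\end{equation}
This ratio decreases with $r$. So $W$ is unimodal, with its mode within distance $1$ of $r_0=i(i+\alpha)/(2i+\alpha)$.

Fix $\delta>0$ and suppose $i\ge\delta d$. Since $d^2/D=x$,
\[
r_0\ge\frac i2\to\infty,\qquad i-r_0=\frac{i^2}{d+D/2-1}\to\infty .
\]
The ratio \eqref{ratio} then tends to $1$ at any bounded distance from $r_0$, and so $\max_rW_r\to0$, uniformly in such $i$. A unimodal distribution gives the multiples of $p$ a mass of at most $1/p+2\max_rW_r$. To see this, compare each multiple, except the nearest one on each side of the mode, with the $p$ consecutive values that start from it and run towards the mode. Hence the components with $i\ge\delta d$ put vanishing weight on $r\in p\mathbb Z$.

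These components carry a finite part of the total weight. Indeed $w$ is invariant under permutations of the $2n$ copies, so on average a fraction $n/(2n-1)$ of the $d$ lines cross. The mean of $r$ is therefore exactly $\frac d2\cdot\frac{n-1}{2n-1}$, which is $(\frac14+o(1))d$. Since $r\le i\le d/2$, the event $i\ge\delta d$ has probability at least $\frac12-2\delta-o(1)$.

Finally, $H_n$ is supported on the levels with $r\in p\mathbb Z$. By orthogonality, $\Err_n$ is at least the weight of all the other levels. Letting $\delta\to0$ gives
\begin{equation}\label{fail}
\liminf\Err_n\ge\tfrac12\qquad\text{whenever }x\to\infty .
\end{equation}
The same bound holds for any approximation built from the condensed levels alone. Passing to subsequences along which $x$ converges in $[0,\infty]$, we can summarize this section as follows.

\begin{theorem}
For Gaussian couplings and fixed even $q\ge4$, equations \eqref{mom}, \eqref{err} and \eqref{law} hold uniformly for bounded $n^2\epsilon$. For an arbitrary sequence $n=n(N)$, the following are equivalent:
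\[
\Err_n\to0,\qquad \frac{\av{z^{2n}}}{(2n-1)!!}\to1,\qquad n=o(N^{q/2-1}).
\]
\end{theorem}

\section{Beyond Gaussian distribution}

Now fix $n\ge2$. Let the $J_A$ be independent with a common law that does not depend on $N$. We assume zero mean, unit variance and finite moments up to order $2n$, and we denote the cumulants by $\kappa_k$. The effect of $\kappa_4$ on $\av{z^4}$ was studied in \cite{PTY}.

The non-Gaussian basis $\theta^{(k)}$ of \cite{TY} consists of the Appell polynomials. It corresponds to the normal ordering
\begin{equation}
[f]=\exp\Big(-\sum_A\sum_{k\ge2}\frac{\kappa_k}{k!}\,\partial_A^k\Big)f .
\end{equation}
For example, $[J^3]=J^3-3J-\kappa_3$. We still have $\av{z^2}=1$, and we define $H_n$ and $\Err_n$ by \eqref{Hn}. The sectors are no longer orthogonal, but we will not need orthogonality.

\subsection{Replica graphs with higher cumulants}

Give each copy its own couplings $J^a$. Since $z$ is multilinear, the cumulant expansion takes the form
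\begin{equation}
\av{z^{2n}}=\prod_{A}\prod_{|S|\ge2}\Big(1+\kappa_{|S|}\prod_{a\in S}\partial_A^a\Big)\;\prod_{a=1}^{2n}z(J^a)\,\Big|_{J=0},
\end{equation}
where $S$ runs over subsets of the copies. The factors with $|S|=2$ are the Wick lines. We call a pair $(S,A)$ with $|S|\ge3$ a \emph{block}.

Normal ordering a group of copies cancels all factors with $S$ inside the group, which is the diagram rule for Appell polynomials \cite{GS}. So \eqref{broken} still holds, provided that a side containing a whole block also counts as broken.

Fix a set $\mathcal B$ of blocks. It removes some sites from some copies, and it contributes zero if a site is removed twice from the same copy. The remaining contractions form a graph $m$ with prescribed degrees, all at most $p$. The graph has $np-\frac12\sum_{\mathcal B}|S|$ lines.

Apart from the cumulants and an overall sign, its weight is given by \eqref{w} with $\Pf(\Sigma)^N$ replaced by $\prod_{i=1}^N\Pf(\Sigma^{(i)})$. Here $\Sigma^{(i)}$ is the principal submatrix on the copies that still contain site $i$. On the torus $|\Sigma_{ab}|=\sqrt{m_{ab}/p}$, all rows of all these matrices have norm at most $1$. The proof of Lemma \ref{had} therefore gives
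\begin{equation}\label{wB}
|w_{\mathcal B}(m)|\le\hat w(m)\prod_{(S,A)\in\mathcal B}|\kappa_{|S|}|\,c^{-|S|/2},\qquad c\asymp p^{q-1}.
\end{equation}

The heavy multiplicities are fixed by the degrees and the light edges. By \eqref{eta}, $\sum_m\hat w(m)=O(1)$ uniformly in $\mathcal B$, and the graphs with at least one light edge contribute $O(\eta)$ to this sum. Summing the factor in \eqref{wB} over all blocks of size $k$ gives $u_k=O(Dc^{-k/2})$, that is,
\begin{equation}
u_3=O(p^{(3-q)/2}),\qquad u_4=O(\epsilon),\qquad u_k=o(\epsilon)\quad(k\ge5).
\end{equation}
The diagrams with $j_k$ blocks of size $k$ have total absolute weight $O(\prod_ku_k^{j_k}/j_k!)$, with a constant independent of the $j_k$.

\subsection{Half-wormholes in $z^n$}

For $q\ge4$ we have $u_3\to0$ and $u_3^5=o(\epsilon)$. Up to a total of $o(\epsilon)$, only three types of diagrams remain.

\emph{No blocks.} These give the Gaussian results \eqref{mom} and \eqref{small}.

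\emph{Only blocks of size three, $j\le4$ in number.} Every $\Sigma^{(i)}$ must have even size, so every site lies in an even number of the $j$ sets $A$. Hence $j\ge2$, and the sets cover at most $qj/2$ sites. There are $O(N^{qj/2})$ choices, and the contribution is
\[
O(N^{qj/2}c^{-3j/2})=O(p^{j(3/2-q)})=o(\epsilon).
\]

\emph{A single block of size four.} Graphs with a light edge contribute $O(\epsilon\eta)$. In the other graphs the four copies of the block are paired by two edges of multiplicity $p-1$, and the remaining copies are paired by wormholes. Each of these two edges has the value $\av{(\partial_Az)^2}=p/D$, so the sum over $A$ gives $\kappa_4\epsilon$. Such a diagram is a pairing $\pi$ with two of its pairs marked, and there are $\binom n2$ markings. Both sides are broken exactly when one marked pair lies inside each side, which happens for $h^2$ markings.

Adding the three types and using \eqref{beta}, we obtain the following.

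\begin{theorem}
For fixed $n\ge2$, fixed even $q\ge4$ and couplings as above,
\begin{align}
\av{z^{2n}}&=(2n-1)!!\,\Big[1+n(n-1)\Big(1+\frac{\kappa_4}{2}\Big)\epsilon+o(\epsilon)\Big],\\
\Err_n&=\Big(1+\frac{\kappa_4}{4}\Big)\beta_n\,\epsilon+o(\epsilon).
\end{align}
\end{theorem}

This is \eqref{i4}. The skewness does not enter at this order. Since $\kappa_4\ge-2$, the error is of order $N^{2-q}$ for every such distribution. For random signs $\kappa_4=-2$, so the first correction to the moments disappears, while the error of the half-wormhole approximation is only halved. The three-boundary effects in section 3.2 of \cite{TY} use a skewness that grows with $N$, which lies outside our assumptions.

\section{Discussion}

We have proved the multi-linked half-wormhole approximation in the 0-SYK model with centered couplings. For Gaussian couplings it holds exactly when $n\ll N^{q/2-1}$. Its breakdown is caused by a gas of squares, in which two wormholes exchange a single line. The same gas determines the moments, the error and the depletion of the condensate. As in \cite{SSSY,TY}, accuracy is measured in mean square, and for large $n$ this criterion emphasizes the tails of $z$. Several questions remain open.

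\subsection*{Non-Gaussian couplings with many boundaries}
Theorem 2 is limited to fixed $n$. It suggests that $e^x$ in \eqref{i1} becomes $e^{(1+\kappa_4/2)x}$ when the couplings have light enough tails. We have not proved this, and it would require a version of Lemma \ref{conn} with blocks.

\subsection*{Disks and time dependence}
A nonzero mean introduces disks and changes the dominant sectors \cite{PTY,TY}. In the one-dimensional SYK model, a correction proportional to $n(n-1)$ appears in the moments of the spectral form factor \cite{LT}. Our bounds cover neither case. It would be interesting to know whether the bands \eqref{bessel} appear there too.

\appendix
\section{Details of \ref{graphs}}\label{app}

Here we prove Lemma \ref{conn}. If the vertex $a$ meets a heavy edge, we write $a'$ for its other end and put $r_a=p-m_{aa'}$. Constants $C$ depend only on $q$ and $\Lambda$. We take $N$ large enough that $\eta\le1$, and we note that $v\eta\le C$.

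\subsection*{A sharper Hadamard bound}

Let $T$ be a set of edges $ab$ with the following properties, for some $r\ge1$:
\begin{itemize}
\item $m_{ab}=1$, both $a'$ and $b'$ exist, and $r_a,r_b\le r$;
\item $m_{a'b'}=0$;
\item the quadruples $\{a,a',b,b'\}$ of different edges of $T$ are disjoint.
\end{itemize}
We claim that
\begin{equation}\label{gain}
|w(m)|\le\hat w(m)\,\big(e^{5qr}p^{-q/2}\big)^{|T|}.
\end{equation}

In the proof of Lemma \ref{had}, enlarge $|\Sigma_{ab}|$ from $p^{-1/2}$ to $1$ for each $ab\in T$. Cauchy's estimate gains a factor $p^{-q/2}$ per edge. Only the rows $a$ and $b$ change.

Row $b'$ has an entry of modulus at least $1/\sqrt2$ in column $b$ and a zero in column $a'$. Its other entries have total norm at most $\sqrt{r/p}$. Subtract from row $a$ the multiple of row $b'$ that cancels the entry in column $b$. The multiplier has modulus at most $\sqrt2$. The entry in column $a'$ is unchanged, and the other entries now have norm at most $(1+\sqrt2)\sqrt{r/p}$. The new row thus has squared norm at most $1+9r/p$.

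Treat row $b$ in the same way, using row $a'$. These operations preserve the determinant, and they do not interfere because the quadruples are disjoint. Hadamard's inequality now gives
\[
|\Pf\Sigma|^N\le(1+9r/p)^{N|T|/2}\le e^{5qr|T|},
\]
which proves \eqref{gain}.

\subsection*{Summing over connected graphs}

A graph is determined by its set of heavy edges and its light edges with their multiplicities. There are at most $2^vv^{v/2}$ sets of heavy edges, and each heavy edge has $\phi\le\sqrt q$. In a connected graph with $v\ge4$ every vertex meets a light edge, so the number $E$ of light edges is at least $v/2$.

Let $\tau(e,j)\ge0$ be any factors such that $y=\sum_e\sum_{1\le j\le p/2}\tau(e,j)\phi(j)\le Cv^2\eta$, where $e$ runs over all pairs of vertices. Then
\begin{equation}\label{tilt}
\sum_{m\ \mathrm{connected}}\hat w(m)\prod_{e\ \mathrm{light}}\tau(e,m_e)
\le C^vv^{v/2}\sum_{E\ge v/2}\frac{y^E}{E!}\le C^vB_v,\qquad B_v\equiv v!\,\eta^{v/2}.
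\end{equation}
In the last step we bounded the series by $y^{v/2}e^y/(v/2)!$ and used $y\le Cv$. Since $\eta\asymp\sqrt\epsilon$, it remains to show that $(K_v/B_v)^{1/v}\to0$ uniformly in $v$.

First let $v<20$. By \eqref{eta} and the series in \eqref{tilt}, the graphs with $E>v/2$, or with a light edge of multiplicity at least $2$, contribute $O(\eta B_v)$. In the other graphs each vertex meets one edge of multiplicity $1$ and one of multiplicity $p-1$. These are the cycles \eqref{cycle}. For $v=4$ they are the excluded squares, and for $v\ge6$ they contribute $o(B_v)$.

Now let $v\ge20$. Fix $t\ge1$ and take $p>t^2$. We assign each connected graph to the first of the following five classes that applies. The constants $C$ do not depend on $t$.

\begin{enumerate}
\item \emph{There are more than $tv$ light edges.} Taking $\tau=2$ in \eqref{tilt} bounds this class by $C^vB_v\,2^{-tv}$.

\item \emph{More than $v/t$ light edges have multiplicity at least $2$.} Take $\tau=1/\eta$ for $j\ge2$ and $\tau=1$ for $j=1$. This is allowed by \eqref{eta}, and it gives the bound $C^vB_v\,\eta^{v/t}$.
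\end{enumerate}

For the remaining graphs, mark every vertex that meets a light edge of multiplicity at least $2$, or that meets more than $t^2$ light edges. Call the marked vertices and their heavy partners \emph{bad}. There are at most $2(2v/t+2v/t)=8v/t$ bad vertices. Any other vertex $a$ has a heavy partner, which is also not bad, and $r_a\le t^2$.

\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{More than $v/10$ light edges meet a bad vertex.} Sum over the at most $2^v$ possible sets of bad vertices. For each set take $\tau=t$ on the pairs that meet it, and $\tau=1$ elsewhere. Then $y\le9v^2\eta$, and the class is bounded by $C^vB_v\,t^{-v/10}$.

\item \emph{There are more than $v/10$ pairs of twins.} Here two light edges are twins if they have the form $ab$ and $a'b'$. An edge has at most one twin.

Delete one edge from each of the $f$ pairs of twins. The graph stays connected, so at least $v/2-1$ light edges remain. The deleted edges are recovered by stating, for each remaining edge, whether it had a twin and with what multiplicity. After multiplying the weight by $\eta^{-f}$, this choice costs a factor of at most $2$ per remaining edge. The class is therefore bounded by
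\[
\eta^{v/10}\,C^vv^{v/2}\sum_{E'\ge v/2-1}\frac{(v^2\eta)^{E'}}{E'!}
\le C^vB_v\,\eta^{v/10-1}\le C^vB_v\,\eta^{v/20}.
\]

\item \emph{All other graphs.} At least $v/2-v/10-v/5=v/5$ light edges have no bad endpoint and no twin. Each of them has the first two properties required for \eqref{gain}, with $r=t^2$. Its quadruple meets at most $4t^2$ light edges. Choosing edges greedily gives a set $T$ with disjoint quadruples and $|T|\ge v/(20t^2)$. For large $p$, \eqref{gain} and \eqref{tilt} bound this class by
\[
C^vB_v\,\big(e^{5qt^2}p^{-q/2}\big)^{v/(20t^2)}.
\]
\end{enumerate}

Adding the five classes, we find uniformly in $v\ge20$ that
\begin{equation}
\Big(\frac{K_v}{B_v}\Big)^{1/v}\le C\Big[2^{-t}+\eta^{1/t}+t^{-1/10}+\eta^{1/20}+e^{q/4}p^{-q/(40t^2)}\Big].
\end{equation}
Letting first $N\to\infty$ and then $t\to\infty$ proves Lemma \ref{conn}.\hfill$\square$

\end{document}
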